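\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\res}{res}

\begin{document}
\noindent Claude. Autonomous unpublished manuscript

\begin{center}
{\large\bf Integrable Origins of Higher Order Painlev\'e Hierarchies\\
and of Their Algebraic Solutions}
\end{center}

\begin{center}{\large\bf ABSTRACT}\end{center}

\noindent
The self-similarity limit of the second flow of the $2M$-boson KP hierarchy is
known to give the Painlev\'e equations of type $A^{(1)}_{2M}$. We extend this
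result to every flow $t_k$ and to all factorized rational Lax operators of nonzero
order. After an explicit polynomial change of times, the $k$-th limit of the
$2M$-boson hierarchy becomes a reduction of the $A^{(1)}_{kM}$ Painlev\'e
hierarchy. When $k$ is coprime to the order of the Lax operator, we find all
algebraic solutions. They are given by Schur polynomials. For $k\ge3$ there is at
most one for each value of the parameters, and we determine when it exists.

\section{Introduction}

The subject of this paper is the self-similarity limit of rational reductions of
the Kadomtsev--Petviashvili (KP) hierarchy in which any number of times
$t_1,\dots,t_k$ is kept. We call $k\ge2$ the level.

We show that these limits are all described by one system. Fix integers
$\nu=(\nu_1,\dots,\nu_N)$ with $0<\nu_i<k$, and put $R=\sum\nu_i$. The unknowns are
monic differential operators $P_i=P_{i+N}$ and $Q_i=Q_{i+N}$ in $\pa=\pa/\pa T_1$,
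of orders $\nu_i$ and $k-\nu_i$, which depend on $T_1,\dots,T_{k-1}$. The
parameters are constants $a_i$ with $a_{i+N}=a_i+1$, taken up to a common shift.
The equations are
\begin{gather}
\cS_i:=P_iQ_i+a_i=Q_{i+1}P_{i+1}+a_{i+1},\qquad \cS_i=\pa^k+O(\pa^{k-2}),
\label{chain}\\
P_N\cdots P_1\,\cS_0^{-R/k}
=\exp\Big(-\sum_{j=1}^{k-1}\frac jk\,T_j\,\cS_0^{j/k-1}\Big)+O(\pa^{-k}),
\label{norm}\\
\frac{\pa P_i}{\pa T_j}=A_{j,i}P_i-P_iA_{j,i-1},\qquad
\frac{\pa Q_i}{\pa T_j}=A_{j,i-1}Q_i-Q_iA_{j,i}.
\label{Tflow}
\end{gather}
Here $A_{j,i}=(\cS_i^{j/k})_+$ is the differential part of $\cS_i^{j/k}$, and
$O(\pa^l)$ denotes an operator of order at most $l$. We call this system
$\cP(k,\nu)$. For $k=2$ it is the periodic dressing chain \cite{VS,Adler}, that is,
the $A^{(1)}_{N-1}$ Painlev\'e system of Noumi and Yamada \cite{NY}.

There are two main results.
\begin{itemize}
\item Replace any of the factors $P_i$ in $P_N\cdots P_1$ by $Q_i^{-1}$, so that the
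total order is not zero. Theorem \ref{main} says that $\cP(k,\nu)$ is a level $k$
limit of the KP hierarchy with \emph{each} of these Lax operators. The fields and
times are related by explicit formulas, valid for all parameter values. In
particular, the level $k$ limit of the $2M$-boson hierarchy is a reduction of the
level $k$ system of type $A^{(1)}_{kM}$.
\item For $\gcd(k,R)=1$, Theorem \ref{rat} says that every algebraic solution of
$\cP(k,\nu)$ is a Schur polynomial solution of one of these hierarchies. Nothing is
assumed about its behaviour at infinity. The coprimality condition holds for the
$2M$-boson hierarchy for all $M$ and $k$.
\end{itemize}

Aratyn, Gomes and Zimerman \cite{AGZ,AGZ11} obtained the $A^{(1)}_{2M}$ equations
from the $2M$-boson hierarchy at $k=2$, and in \cite{AGZ12} they reached
$A^{(1)}_{2M-1}$ by Dirac reduction. The construction of the corresponding
hierarchies is listed as a further task in \cite{AGZ}. Svinin \cite{Svinin}
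obtained dressing chains from the extended discrete KP hierarchy. Higher levels are
known for differential Lax operators \cite{Noumi} and for the two-boson system
\cite{GJP}. Dualities related to Theorem \ref{main} occur among Argyres--Douglas
theories \cite{Beem}, and Dou\c cot \cite{Doucot} explained them by Fourier and
M\"obius transformations of irregular connections. We do not use those results.

It is well known that Schur polynomials give solutions of self-similar systems
(see e.g.\ \cite{Tsuda}). The content of Theorem \ref{rat} is that there are no
other algebraic solutions. For $k=2$ and odd $N$ the rational solutions were
classified by G\'omez-Ullate, Grandati and Milson \cite{GGM}, whose cycles of Maya
diagrams we use; see \cite{AAGL} for recent constructions. For $k\ge3$ the
classifications known to us concern systems with $2\times2$ Lax pairs, such as the
second Painlev\'e hierarchy \cite{GLS} and irregular Garnier systems \cite{DL}.

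Section \ref{s:hier} recalls the integrable hierarchy. In Section \ref{s:self} we
take the limit and introduce the new times. Section \ref{s:conn} proves Theorem
\ref{main}, constructs the B\"acklund transformations and treats the examples
$k=2,3$. Section \ref{s:poles} describes the poles of solutions, and Section
\ref{s:rat} uses this description to prove Theorem \ref{rat}. Section \ref{s:out}
lists questions not settled here.

\section{The Integrable Hierarchy and its Flows}
\label{s:hier}

\subsection{Factorized rational Lax operators}

Let $d=(d_1,\dots,d_N)$ be nonzero integers with $r=\sum d_i\ne0$. Let $D_i$ be a
monic pseudo-differential operator of order $d_i$. We require $D_i$ to be
differential if $d_i>0$, and $D_i^{-1}$ to be differential if $d_i<0$. All
coefficients are germs of holomorphic functions. Put
\[
L_0=D_N\cdots D_1,\quad L_i=D_iL_{i-1}D_i^{-1},\quad
\Lambda_i=L_i^{1/r},\quad B_{j,i}=(\Lambda_i^j)_+ ,
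\]
so that $L_N=L_0$. We impose $\Lambda_0=\pa+O(\pa^{-1})$, and the same then holds
for all $\Lambda_i$. With $\pa_j=\pa/\pa t_j$ and $t_1=x$, the flows are
\cite{Krichever,Dickey}
\begin{equation}
\pa_jD_i=B_{j,i}D_i-D_iB_{j,i-1}.
\label{flow}
\end{equation}
The right hand side has order less than $d_i$. Each $\Lambda_i$ solves the KP
hierarchy, so $\pa_lB_{j,i}-\pa_jB_{l,i}=[B_{l,i},B_{j,i}]$.

We shall use a standard fact about Darboux transformations. If $X$ is a monic
differential operator whose kernel is preserved by $\pa_j-Y_+$, then
\begin{equation}
\pa_jX=(XYX^{-1})_+X-XY_+ .
\label{darboux}
\end{equation}
Indeed, $\pa_jX+XY_+$ vanishes on $\ker X$, so it equals $BX$ with $B$ differential.
Taking the differential part of $(\pa_jX+XY_+)X^{-1}$ identifies $B$.

\subsection{The $2M$-boson hierarchy}

If all $d_i=\pm1$, we write $D_i=(\pa-v_i)^{d_i}$, where $\sum d_iv_i=0$. The Lax
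operator of \cite{AGZ} has $N=2M+1$ and $r=1$, with $d_i=-1$ for $i\le M$ and
$d_i=1$ for $i>M$. In terms of its fields $e_j,c_j$ put $C_j=c_j+\dots+c_M$ and
$e_0=C_{M+1}=0$. Then
\begin{equation}
v_{M+1-j}=e_j+C_j\quad(1\le j\le M),\qquad
v_{M+1+j}=e_j+C_{j+1}\quad(0\le j\le M).
\label{boson}
\end{equation}
Our $t_2$ has the opposite sign to the one in \cite{AGZ}.

\section{Flow Equations in the Self-similarity Limit of Level $k$}
\label{s:self}

\subsection{The similarity constraint}

A solution of the first $k$ flows, defined near a point with $t_k\ne0$, is
\emph{self-similar} if
\begin{equation}
\sum_{j=2}^kjt_j\pa_jD_i+[x\pa,D_i]+d_iD_i=0 .
\label{euler}
\end{equation}
This says that the coefficient of $\pa^{d_i-l}$ is homogeneous of degree $-l$ when
$t_j$ has degree $j$. By scaling we may restrict such a solution to $t_k=r/k$, and
we do so. Define
\begin{equation}
\hat S_i=\sum_{j=1}^kjt_jB_{j,i},\qquad
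S_i=\frac1r\big(\hat S_i+d_1+\dots+d_i\big).
\label{Si}
\end{equation}
The $S_i$ are monic differential operators of order $k$. Inserting \eqref{flow}
into \eqref{euler} gives
\begin{equation}
S_iD_i=D_iS_{i-1},\qquad S_N=S_0+1 .
\label{inter}
\end{equation}
The operator $B_{j,i}$ satisfies \eqref{euler} with $j$ in place of $d_i$.
Combining this with the zero curvature equations gives
\begin{equation}
\pa_j\hat S_i=[B_{j,i},\hat S_i].
\label{laxS}
\end{equation}

By \eqref{inter}, $S_{i-1}$ preserves $\ker D_i$ if $d_i>0$, and $S_i$ preserves
$\ker D_i^{-1}$ if $d_i<0$. We call the solution \emph{scalar} if, for every $i$,
this action is multiplication by a number $a_i$. By \eqref{flow} and \eqref{laxS},
$a_i$ does not depend on the times. \emph{If all $d_i=\pm1$, every self-similar
solution is scalar.}

\subsection{Explicit equations for first order factors}

Let all $d_i=\pm1$. Put $i^*=i-1$ if $d_i=1$ and $i^*=i$ if $d_i=-1$. Define
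differential polynomials $F_{j,i}=e^{-\int v_i}B_{j,i^*}(e^{\int v_i})$. The flows
are $\pa_jv_i=F_{j,i}'$, and $\sum_id_iF_{j,i}=0$. The constraint integrates to
\begin{equation}
\sum_{j=1}^kjt_jF_{j,i}=\kappa_i,\qquad
\kappa_i=ra_i-(d_1+\dots+d_{i^*}),\qquad\sum d_i\kappa_i=0 .
\label{ode}
\end{equation}

For $\gcd(k,r)=1$ this is a polynomial system in $x$ of total order $(N-1)(k-1)$,
which can be solved for its highest derivatives. To see this, note that by
homogeneity $F_{k,i}=(\mathsf Av^{(k-1)})_i$ plus a polynomial in lower
derivatives. Here $\mathsf A$ is a constant linear map of the hyperplane
$\sum d_iv_i=0$. Suppose $\mathsf Au=0$ and take $v=\epsilon ue^x$. To first order
in $\epsilon$ we have $B_{k,i}=\pa^k+\epsilon e^xb_i(\pa)$, with $\deg b_i\le k-2$
and $b_N=b_0$, and the $k$-th flow vanishes. For $d_i=1$ this means
\[
\xi b_i(\xi)-(\xi+1)b_{i-1}(\xi)=u_i\big((\xi+1)^k-\xi^k\big).
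\]
For $d_i=-1$ the polynomials $b_i$ and $b_{i-1}$ are exchanged. At each of the $k-1$
roots of $(\xi+1)^k-\xi^k$ we get $b_i=\omega^{d_i}b_{i-1}$, where
$\omega=1+1/\xi\ne1$ is a $k$-th root of unity. Since $\omega^r\ne1$, all $b_i$
vanish at these roots. Hence $b_i=0$ and $u=0$, so $\mathsf A$ is invertible.

\subsection{A change of times}

We return to general $d$. Put
\[
p(z)=\frac1r\sum_{j=1}^kjt_jz^j=z^k+\dots+\frac xrz,\qquad
\zeta=p(z)^{1/k}=z+O(1).
\]
Let $[z^0]$ denote the constant term of an expansion at infinity, and define
\begin{equation}
T_j=\frac{kr}{j(k-j)}\,[z^0]\,p^{1-j/k}\quad(1\le j<k),\qquad
T_0=-\frac rk\,[z^0]\,p\log\frac p{z^k}.
\label{times}
\end{equation}
All these are polynomials in $t$. For $j\ge1$ the difference $T_j-t_j$ depends only
on $t_{j+1},\dots,t_{k-1}$. Thus $t\mapsto T$ is a polynomial automorphism of
$\C^{k-1}$, and $\pa/\pa T_1=\pa/\pa x$. The function $T_0$ will be a gauge factor.

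\begin{lemma}\label{lem}
Let $S$ and $\Lambda$ be monic operators of orders $k$ and $1$. The conditions
\begin{gather}
S=p(\Lambda)+O(\pa^0),\label{a}\\
\Lambda^rS^{-r/k}=\exp\Big(-\sum_{j=1}^{k-1}\frac jkT_jS^{j/k-1}\Big)+O(\pa^{-k})
\label{b}
\end{gather}
are equivalent. They are preserved when $S$ and $\Lambda$ are conjugated by the
same function or monic operator, and they imply
\begin{equation}
(\Lambda^j)_+=\sum_{l=0}^j(\pa_jT_l)\,(S^{l/k})_+,\qquad 1\le j<k.
\label{BA}
\end{equation}
\end{lemma}

\begin{proof}
We first work with commuting series. Let $\res$ be the coefficient of $dz/z$, which
is also the coefficient of $d\zeta/\zeta$. Integration by parts gives
\[
r\res\big(\zeta^{k-j-1}\log(\zeta/z)\,d\zeta\big)
=\frac r{k-j}[z^0]\zeta^{k-j}=\frac jkT_j .
\]
Therefore
\begin{equation}
r\log(\zeta/z)=\sum_{j=1}^{k-1}\frac jkT_j\zeta^{j-k}+O(\zeta^{-k}).
\label{log}
\end{equation}
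Differentiating \eqref{times} we find, for $l\ge1$,
\begin{gather*}
\pa_jT_l=\frac1l\res\big(\zeta^{-l}d(z^j)\big)=\res\big(z^j\zeta^{-l-1}d\zeta\big),\\
\pa_jT_0=-\res\big(\log(\zeta/z)\,d(z^j)\big)=\res\big(z^j\zeta^{-1}d\zeta\big).
\end{gather*}
Hence
\begin{equation}
z^j=\sum_{l=0}^j(\pa_jT_l)\zeta^l+O(\zeta^{-1}).
\label{zj}
\end{equation}

In $p$, $\zeta(z)$, $z(\zeta)$ and their powers, $x$ first occurs $k-1$ orders
below the leading term. A commutator with $x$ lowers the order by one more. So when
these series are evaluated on a monic first order operator, the first $k$ terms of
their products, powers and compositions can be computed as if $x$ were constant.

It follows that \eqref{a} is equivalent to $\Lambda=z(S^{1/k})+O(\pa^{1-k})$. By
\eqref{log} this is equivalent to \eqref{b}. It also gives
$\Lambda^j=z^j(S^{1/k})+O(\pa^{j-k})$, so \eqref{BA} follows from \eqref{zj}.
Finally, the conjugations in question change $x$ by $O(\pa^{-1})$, and so they
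preserve \eqref{a}.
\end{proof}

\section{Connection to Higher Order Painlev\'e Hierarchies}
\label{s:conn}

\subsection{General Construction}

A \emph{realization} of $\nu$ is a vector $d$ with $d_i\in\{\nu_i,\nu_i-k\}$ and
$r=\sum d_i\neq0$. The conversion table consists of \eqref{times} and
\begin{equation}
\cS_i=e^{-T_0}S_ie^{T_0},\qquad
\cD_i:=e^{-T_0}D_ie^{T_0}=
\begin{cases}P_i,&d_i=\nu_i,\\ Q_i^{-1},&d_i=\nu_i-k.\end{cases}
\label{table}
\end{equation}

\begin{theorem}\label{main}
Let $k\ge2$ and let $d$ be any realization of $\nu$. Formulas \eqref{times} and
\eqref{table} give a bijection between the scalar self-similar solutions of level
$k$ of the hierarchy \eqref{flow} and the solutions of $\cP(k,\nu)$.
\end{theorem}

\begin{proof}
We begin with three observations that are used in both directions.

(i) Assume \eqref{a}. For $j=1$, equation \eqref{BA} reads
$(\Lambda_i)_+=(\cS_i^{1/k})_+$. So $\Lambda_i=\pa+O(\pa^{-1})$ if and only if
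$\cS_i=\pa^k+O(\pa^{k-2})$.

(ii) Assume \eqref{chain}. Then $Q_i^{-1}=P_i(\cS_{i-1}-a_i)^{-1}$ and
$\cS_iP_i=P_i\cS_{i-1}$. Therefore
\begin{equation}
\cD_N\cdots\cD_1=P_N\cdots P_1\prod_{d_i<0}(\cS_0-a_i)^{-1}.
\label{LL}
\end{equation}
Since $(\cS_0-a_i)\cS_0^{-1}=1+O(\pa^{-k})$, condition \eqref{b} for
$(S_0,\Lambda_0)$ is equivalent to \eqref{norm}.

(iii) Assume \eqref{a}. Then \eqref{BA} gives, for $j<k$,
\[
e^{-T_0}(\pa_j-B_{j,i})e^{T_0}
=\sum_{l=1}^j(\pa_jT_l)\Big(\frac\pa{\pa T_l}-A_{l,i}\Big).
\]
The matrix $(\pa_jT_l)_{j,l\ge1}$ is unitriangular and independent of $x$. So the
$t$-flows of $D_i$ and $S_i$ with $j<k$ are equivalent to
\[
\pa\cD_i/\pa T_l=A_{l,i}\cD_i-\cD_iA_{l,i-1},\qquad
\pa\cS_i/\pa T_l=[A_{l,i},\cS_i].
\]
Given \eqref{chain}, these equations are equivalent to \eqref{Tflow}.

\emph{From the hierarchy to $\cP(k,\nu)$.} Formula \eqref{Si} gives \eqref{a}.
Define the factor missing from \eqref{table} by $Q_i=(\cS_{i-1}-a_i)P_i^{-1}$ if
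$d_i>0$, and by $P_i=(\cS_i-a_i)Q_i^{-1}$ if $d_i<0$. It is differential because
the solution is scalar. Now \eqref{inter} and (i) give \eqref{chain}, (ii) gives
\eqref{norm}, and (iii) gives \eqref{Tflow}.

\emph{From $\cP(k,\nu)$ to the hierarchy.} Define $t$, $D_i$ and $S_i$ by
\eqref{times} and \eqref{table}. Then \eqref{inter} holds. By (ii) and Lemma
\ref{lem}, condition \eqref{a} holds for $i=0$, and by conjugation for all $i$. By
(i) and (iii), the $\Lambda_i$ are normalized and the first $k-1$ flows hold.

We next recover \eqref{Si}. Write $\Lambda_i=K\pa K^{-1}$ with $K=1+O(\pa^{-1})$.
From \eqref{inter} we have $[L_i,S_i]=L_i$. Hence $K^{-1}S_iK-x\pa/r$ commutes with
$\pa^r$, so its coefficients do not depend on $x$. By \eqref{a},
\begin{equation}
K^{-1}S_iK=p(\pa)+\eta_i+f(\pa),\qquad f(z)\in z^{-1}\C[[z^{-1}]],
\label{dress}
\end{equation}
with $\eta_i$ and $f$ independent of $x$. Since $Kx\pa K^{-1}=x\pa+O(\pa^{-1})$ and
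$S_i$ is differential, we obtain $S_i=\hat S_i/r+\eta_i$. The coefficient of
$\pa^{d_i}$ in \eqref{inter} then gives $\eta_i-\eta_{i-1}=d_i/r$, so that
\begin{equation}
\hat S_iD_i-D_i\hat S_{i-1}+d_iD_i=0 .
\label{hat}
\end{equation}

Extend $D_i$ away from $t_k=r/k$ by homogeneity. Then \eqref{euler} holds. The
first $k-1$ flows and \eqref{hat} are scale invariant, so they continue to hold.
Subtracting \eqref{hat} from \eqref{euler} leaves $kt_k$ times the $k$-th flow
equation. We have therefore obtained a self-similar solution, and it is scalar by
\eqref{chain}.

Both $S_0$ and $\hat S_0$ satisfy \eqref{laxS} for $j<k$, so $\eta_0$ is a
constant. It is the common shift of the $a_i$. The two constructions are thus
inverse to each other.
\end{proof}

For $d=(1,\dots,1)$ of length $R$, the level $k$ limit is the Painlev\'e system of
type $(k,R)$ of \cite{Noumi}. We refer to it as the level $k$ system of type
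$A^{(1)}_{R-1}$.

\begin{corollary}\label{cor1}
Let $L_0$ be a product, in any order, of $N_+$ factors $\pa-v_i$ and $N_-\ne N_+$
factors $(\pa-v_i)^{-1}$. Put $R=N_++(k-1)N_-$. The level $k$ limit of $L_0$ is
obtained from the level $k$ system of type $A^{(1)}_{R-1}$ as follows. To each
inverse factor assign a block of $k-1$ consecutive first order factors. Require the
operator \eqref{Si} to act as a scalar on the kernel of each block, and retain only
the product of each block. For the $2M$-boson hierarchy the type is $A^{(1)}_{kM}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the given realization and to the realization $d=\nu$.
In the second one, choose a basis of each $\ker D_i$ satisfying
$\pa_j\phi=B_{j,i-1}\phi$. Its flag factors $D_i$ into first order operators, which
satisfy \eqref{flow} by \eqref{darboux}. The Euler operator $\sum jt_j\pa_j$ acts
on the basis as $\hat S_{i-1}$, that is, as a scalar. So the first order factors
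are self-similar. Conversely, multiplying the factors in each block gives a scalar
solution with $d=\nu$.
\end{proof}

For $k=2$ each block has one factor and no condition is imposed. This is why the
unreduced $A^{(1)}_{2M}$ system appears in \cite{AGZ}.

\subsection{B\"acklund transformations}

In this subsection $N\ge2$, and $a_i-a_j\notin\Z$ for $i\not\equiv j\pmod N$. Let
$\pi$ replace $(P_i,Q_i,a_i)$ by $(P_{i+1},Q_{i+1},a_{i+1})$. By conjugation,
\eqref{norm} is equivalent to its analogue at any other index. Hence $\pi$ maps
solutions to solutions.

The operator $\cS_{i-1}$ acts on $\ker(P_{i+1}P_i)$. It acts as $a_i$ on $\ker P_i$
and as $a_{i+1}$ on the quotient, so this kernel is the sum of two eigenspaces.
Define $s_i$ by
\[
P_{i+1}P_i=\tilde P_{i+1}\tilde P_i,\qquad
\tilde a_i=a_{i+1},\qquad\tilde a_{i+1}=a_i,
\]
where $\ker\tilde P_i$ is the eigenspace for $a_{i+1}$. Thus $\tilde P_i$ is the
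greatest common right divisor of $P_{i+1}P_i$ and $\cS_{i-1}-a_{i+1}$. By Euclid's
algorithm its coefficients are rational in the old coefficients and their
derivatives.

The operator $\tilde\cS_i=\tilde P_i\cS_{i-1}\tilde P_i^{-1}$ is differential, and
it acts as $a_i$ on $\ker\tilde P_{i+1}=\tilde P_i(\ker P_i)$. This defines
$\tilde Q_i,\tilde Q_{i+1}$ and gives \eqref{chain}. The analogue of \eqref{norm}
at the index $i-1$ is unchanged. The flows preserve the eigenspaces, so
\eqref{Tflow} follows from \eqref{darboux}.

A factorization of a product of consecutive $P$'s is determined by the order of
the eigenvalues. It follows that $s_i^2=1$, that distant $s_i$ commute, and that
$s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$ for $N\ge3$. As maps on solutions we also have
$s_i\pi=\pi s_{i+1}$ and $\pi^N=1$. So the extended affine Weyl group
$(\Z^N/\Z)\rtimes\mathfrak S_N$ acts on the systems $\cP(k,\nu)$ and permutes the
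$\nu_i$. The stabilizer of $\nu$ acts on a single system. For the $2M$-boson
hierarchy the stabilizer is the whole group if $k=2$, and it is
$\Z^{2M}\rtimes(\mathfrak S_{M+1}\times\mathfrak S_M)$ if $k\ge3$.

Let the choice between $P_i$ and $Q_i^{-1}$ move with the parameter $a_i$. Then
$s_i$ preserves $D_{i+1}D_i$, by the computation leading to \eqref{LL}. For first
order factors of opposite sign it is the odd reflection (cf.\ \cite{HMVY})
\[
(\pa-u)^{-1}(\pa-v)=(\pa-v+h)(\pa-u+h)^{-1},\qquad h=\frac{(u-v)'}{u-v}.
\]
The lattice transformation $g$ of \cite{AGZ} replaces $L_0$ by $D_N^{-1}L_0D_N$ and
restores the order of the signs. It is therefore $\pi^{-1}$ followed by
$s_1,\dots,s_M$, at every level.

\subsection{The case $k=2$ and the $A^{(1)}_{N-1}$ Painlev\'e Equations}

Here $T_1=x$, $T_0=-x^2/(4r)$, $P_i=\pa-w_i$ and $Q_i=\pa+w_i$. The table
\eqref{table} becomes
\[
w_i=d_i\Big(v_i+\frac x{2r}\Big),
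\]
and $\cP(2,\nu)$ is the dressing chain
\[
(w_i+w_{i+1})'=w_i^2-w_{i+1}^2+a_{i+1}-a_i,\qquad\sum_{i=1}^Nw_i=\frac x2 .
\]
Even and odd $N$ are obtained in the same way. For odd $N$ the functions
$f_i=w_{-i}+w_{1-i}$ satisfy
\[
f_i'=f_i(f_{i+1}-f_{i+2}+\dots-f_{i-1})+\alpha_i,\qquad\alpha_i=a_{1-i}-a_{-i}.
\]
The normalization $\sum f_i=-2x$ of \cite{AGZ} results from rescaling $x$ by
$\sqrt{-2}$. For $r=1$ this gives $w_i=d_i(v_i-x)$, and \eqref{boson} yields
\begin{align*}
f_0&=-c_M,& f_{M+1-j}&=e_{j-1}+e_j+C_j+C_{j+1}-2x\quad(1\le j\le M),\\
f_{M+1}&=-e_1,& f_{M+1+j}&=2x-e_j-e_{j+1}-C_j-C_{j+1}\quad(1\le j<M).
\end{align*}
This change of variables is affine for all $M$. For $M=3$ it gives the formulas of
\cite{AGZ} after a shift of labels and the reflection at $f_0$, which produces
their terms $k_3/c_3$.

\subsection{The case $k=3$ of the two-boson system}

For $k=3$, formulas \eqref{times} read
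\[
T_2=t_2,\qquad T_1=x-\frac{2t_2^2}{3r},\qquad
T_0=-\frac{2xt_2}{3r}+\frac{4t_2^3}{9r^2}.
\]
For $L_0=(\pa-e)(\pa-c)(\pa-e-c)^{-1}$ the system \eqref{ode} is
\begin{equation}
\begin{split}
e''+3(e+c)e'+e^3+6e^2c+3ec^2+2t_2(e'+e^2+2ec)+xe&=\kappa_3,\\
c''-3(e+c)c'+c^3+6ec^2+3e^2c+2t_2(-c'+c^2+2ec)+xc&=\kappa_2 .
\end{split}
\label{ex}
\end{equation}
By Corollary \ref{cor1} it is a reduction of the level $3$ system of type
$A^{(1)}_3$, whose space variable is $y=x-t_2^2/2$. For instance, $e=c=0$
corresponds to the fourth order Lax operator
\[
(\pa-t_2/2)^2X,\qquad X=\pa^2+t_2\pa+y-t_2^2/4 .
\]
For this operator all $B_{2,i}$ equal $\pa^2+(y-t_2^2)/2$. At fixed $y$ one checks
directly that $\pa_2X=\pa-t_2/2=[B_{2,0},X]$.

\section{Poles of the Solutions}
\label{s:poles}

From now on $\gcd(k,R)=1$. Part (a) below is a Painlev\'e property of the kind
familiar from isomonodromy theory \cite{Miwa}. We include a proof because we need
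the finer statement (b). The use of Gevrey estimates to obtain meromorphic
continuation follows Domrin \cite{Domrin}.

\begin{proposition}\label{poles}
Fix $T_2,\dots,T_{k-1}$, and take a solution of \eqref{chain}--\eqref{norm} that is
holomorphic in $T_1$ near some point.
\begin{enumerate}
\item[(a)] It extends uniquely to a solution of $\cP(k,\nu)$ that is meromorphic on
$\C^{k-1}$.
\item[(b)] At the fixed times let $S=e^{-g}\cS_ie^g$, where $g$ is a polynomial in
$T_1$. Let $H$ be a differential operator with polynomial coefficients, and let
$K=1+\sum u_j\pa^{-j}$ be any local solution of $SK=KH$. Then there is an entire
function $\tau$ with $u_1=-\tau'/\tau$ such that $\tau K$ and $K^{-1}\tau$ have
entire coefficients.
\end{enumerate}
\end{proposition}

We use two classical results.

(G) Let $z\,dY/dz=z^k(A_0+O(1/z))Y$ have convergent coefficients, and let $A_0$
have distinct eigenvalues. Then every formal solution
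$z^\rho e^{q(z)}\sum_{l\ge0}Y_lz^{-l}$, with $q$ a polynomial, satisfies
$|Y_l|\le C^{l+1}(l!)^{1/k}$ for some $C$ \cite[Chapter 3]{Balser}.

(S) Let $K=1+O(\pa^{-1})$ be holomorphic near $x_0$. Let $\mathcal W$ be the span
of the series $y_b(z)=e^{-xz}\pa^bKe^{xz}|_{x=x_0}$, $b\ge0$. It has a basis
$E_\beta=z^\beta+\sum_{\gamma\ge0}X_{\beta\gamma}z^{-\gamma-1}$, $\beta\ge0$. With
suitable signs put
\begin{equation}
\tau(s)=\sum_{l\ge0}\ \sum_{\substack{\beta_1>\dots>\beta_l\ge0\\
\gamma_1>\dots>\gamma_l\ge0}}
\pm\det(X_{\beta_i\gamma_j})\,\det\big(\chi_{\beta_i\gamma_j}(s)\big).
\label{tau}
\end{equation}
Here $\chi_{\beta\gamma}(s)=\sum_{n=0}^\gamma h_{\beta+1+n}(s)h_{\gamma-n}(-s)$ is a
hook Schur polynomial up to sign, and
\begin{equation}
\sum_{n\ge0}h_n(s)z^n=\exp\sum_{j\ge1}s_jz^j .
\label{hn}
\end{equation}
Write $[z^{-1}]=(z^{-j}/j)_{j\ge1}$. The operator $K(s)$ with symbol
$\tau(s-[z^{-1}])/\tau(s)$ is a formal solution of
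\begin{equation}
\pa_jK=(K\pa^jK^{-1})_+K-K\pa^j ,
\label{sato}
\end{equation}
and it equals $K$ at $s=(x-x_0,0,\dots)$. The symbol of $(K(s)^*)^{-1}$ at $-z$ is
$\tau(s+[z^{-1}])/\tau(s)$, where $*$ is the formal adjoint \cite{Sato,HB}.

\begin{proof}[Proof of Proposition \ref{poles}]
Use the realization $d=\nu$, in which $r=R$ and all $L_i$ are differential. The
derivation of \eqref{dress} used only \eqref{chain} and \eqref{norm}. We remove $f$
by multiplying $K$ on the right by $G(\pa)$, where $G=1+O(1/z)$ and $zG'/G=Rf$. Do
this for $i=0$, and put $K_i=D_iK_{i-1}\pa^{-\nu_i}$. Then $K_N=K_0$ and
\begin{equation}
L_i=K_i\pa^RK_i^{-1},\quad S_i=K_i\big(p(\pa)+\eta_i\big)K_i^{-1},\quad
D_i=K_i\pa^{\nu_i}K_{i-1}^{-1}.
\label{Ki}
\end{equation}
In the first two steps we fix $i$ and omit it. The letter $C$ denotes various
constants.

\emph{Step 1: growth of $X_{\beta\gamma}$.} The formal function
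$\Psi=z^{R\eta}\exp(\sum_{j=2}^kt_jz^j)Ke^{xz}$ satisfies $L\Psi=z^R\Psi$ and
$z\pa_z\Psi=RS\Psi$. For $0\le b<R$, repeated division by $L$ gives
\[
\pa^bS=\sum u_{bb'l}(x)\,\pa^{b'}L^l,\qquad 0\le b'<R,\quad b'+lR\le b+k,
\]
and the term of highest order has coefficient $1$. So the vector
$(z^{-b}\pa^b\Psi|_{x_0})_{b<R}$ solves a system as in (G). Its matrix $A_0$ is $R$
times the matrix of the permutation $b\mapsto b+k\pmod R$. This permutation is a
single cycle, so $A_0$ has distinct eigenvalues.

For $\beta<R$ the series $E_\beta$ is a combination of $y_0,\dots,y_\beta$. Thus
(G) gives $|X_{\beta\gamma}|\le C^w(w!)^{1/k}$ for $\beta<R$, where
$w=\beta+\gamma+1$. Since $L$ is differential, $z^R\mathcal W\subset\mathcal W$.
Expanding $z^RE_\beta$ in the basis gives
\[
X_{\beta+R,\gamma}=X_{\beta,\gamma+R}-\sum_{n=0}^{R-1}X_{\beta n}X_{R-1-n,\gamma}.
\]
All terms have the same total weight $w$. By induction on $\beta$ we get
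$|X_{\beta\gamma}|\le(R+1)^{\lfloor\beta/R\rfloor}C^w(w!)^{1/k}$. With a larger $C$,
\begin{equation}
|X_{\beta\gamma}|\le C^{\beta+\gamma+1}(\beta!\,\gamma!)^{1/k}
\quad\text{for all }\beta,\gamma .
\label{Xb}
\end{equation}

\emph{Step 2: convergence of $\tau$.} Let $s=(s_1,\dots,s_{k-1},0,\dots)$ range over
a compact set. Cauchy's estimate for \eqref{hn} on $|z|=n^{1/(k-1)}$ gives
$|h_n(\pm s)|\le C^n(n!)^{-1/(k-1)}$. Hence
\[
|\chi_{\beta\gamma}(s)|\le C^{\beta+\gamma+1}(\beta!\,\gamma!)^{-1/(k-1)}.
\]
Each determinant in \eqref{tau} has $l!\le2^{l^2}$ terms, and
$l^2\le\sum(\beta_i+\gamma_i+1)$. Together with \eqref{Xb} this shows that
\eqref{tau} is dominated by the expansion of
\[
\prod_{n\ge0}\big(1+C^{n+1}(n!)^{-\delta}\big)^2<\infty,\qquad
\delta=\frac1{k-1}-\frac1k>0 .
\]
So $\tau$ is entire in $s_1,\dots,s_{k-1}$, and $\tau(0)=1$.

Modulo $z^{-J-1}$, the polynomial $h_n(s\pm[z^{-1}])$ is a sum of terms
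$\pm z^{-j}h_{n-j}(s)$ with $j\le J$. It obeys the same bound as $h_n(s)$ in the
normed algebra $\C[z^{-1}]/(z^{-J-1})$, with $C$ depending on $J$. Therefore every
coefficient of $\tau(s\pm[z^{-1}])$ is entire as well. By (S), $\tau K$ and
$K^{-1}\tau=(\tau(K^*)^{-1})^*$ have entire coefficients.

\emph{Step 3: proof of (a).} Define $L_i,S_i,D_i$ for all times by \eqref{Ki}, using
$K_i(s)$ and shifting the times in $p$ by $s$. Define $P_i,Q_i$ from them as in the
proof of Theorem \ref{main}, with the same $a_i$. All these operators are
meromorphic.

By \eqref{sato} and the identity $\pa_jp(\pa)=[\pa^j,p(\pa)]$, the operators $D_i$
and $S_i$ satisfy \eqref{flow} and \eqref{laxS} for $j<k$. Hence each of $S_i$,
$D_i$ and $(S_{i-1}-a_i)D_i^{-1}$ satisfies equations of the form
$\pa_jX=BX-X\tilde B$, with $B,\tilde B$ differential. Each is differential at the
initial times. So all its Taylor coefficients are differential, and it stays
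differential. Conditions \eqref{a} and \eqref{inter} follow from \eqref{Ki}, and
observations (i)--(iii) show that we have a solution of $\cP(k,\nu)$. It is unique
because \eqref{Tflow} determines all Taylor coefficients.

\emph{Step 4: proof of (b).} By Step 2 the claim holds for the triple
$(S_i,K_i,p(\pa)+\eta_i)$. It is preserved when the triple is conjugated by the
exponential of a polynomial. So it holds for some triple $(S,\tilde K,\tilde H)$.

The operator $G=\tilde K^{-1}K=1+\sum g_j\pa^{-j}$ satisfies
$[H,G]+(\tilde H-H)G=0$, and $\tilde H-H$ has order at most $k-2$. The coefficient
of $\pa^{k-1-j}$ expresses $kg_j'$ through $g_1,\dots,g_{j-1}$ and their
derivatives, with polynomial coefficients. So all $g_j$ are polynomials. The claim
for $K=\tilde KG$ follows, with $\tau$ multiplied by $e^{-\int g_1}$.
\end{proof}

\section{Classification of Algebraic Solutions}
\label{s:rat}

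\subsection{Schur polynomial solutions}

A \emph{Maya diagram} is a set $\cM\subset\Z$ that contains all sufficiently
negative integers and no sufficiently large ones. For large $n$ write
$\cM+n=\Z_{<0}\cup I$ with $I\subset\Z_{\ge0}$. Let $\tau_\cM$ be the Wronskian of
the polynomials $h_l(t_1,\dots,t_k,0,\dots)$, $l\in I$. Up to sign it is a Schur
polynomial. Let $\Omega_I$ be the monic differential operator whose kernel is
spanned by these $h_l$, and put $W_\cM=\Omega_I\pa^{-n}$. Since $\pa h_l=h_{l-1}$,
the operator $W_\cM$ does not depend on $n$, and $W_{\cM+1}=W_\cM\pa$. From
\eqref{hn} we have
\begin{equation}
\pa_jh_l=\pa^jh_l,\qquad p(\pa)h_l=\frac lr\,h_l .
\label{eig}
\end{equation}

Let all $d_i=\pm1$. A \emph{Maya cycle} with signs $d$ is a sequence
$\cM_0,\dots,\cM_N=\cM_0+r$. Here $\cM_i$ is obtained from $\cM_{i-1}$ by adding one
integer $n_i$ if $d_i=1$, and by removing one integer $n_i$ if $d_i=-1$.

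Given a cycle, put $D_i=W_{\cM_i}W_{\cM_{i-1}}^{-1}$. Then
$\Lambda_i=W_{\cM_i}\pa W_{\cM_i}^{-1}$, and \eqref{darboux} and \eqref{eig} give
the flows \eqref{flow}. The solution is self-similar because the $h_l$ are
homogeneous. Up to a common constant, $S_i=W_{\cM_i}p(\pa)W_{\cM_i}^{-1}$. Reading
off the kernels and eigenvalues gives
\begin{equation}
v_i=d_i\,\pa_x\log\frac{\tau_{\cM_i}}{\tau_{\cM_{i-1}}},\qquad a_i=\frac{n_i}r .
\label{schur}
\end{equation}

\begin{theorem}\label{rat}
Let $\gcd(k,R)=1$ and fix any values of $T_2,\dots,T_{k-1}$. Suppose that a solution
of \eqref{chain}--\eqref{norm} has coefficients algebraic in $T_1$. Then $\nu$ has
a realization with all $d_i=\pm1$ in which this solution is given by \eqref{schur}
for a Maya cycle. In particular, its extension is rational in all the times.
\end{theorem}

\subsection{Proof of completeness}

By Proposition \ref{poles}(a) the coefficients are meromorphic on $\C$, so they are
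rational. We write $x$ for $T_1$ in this proof. Step 1 uses leading symbols in the
manner of Dixmier \cite{Dixmier}. Step 4 exchanges the roles of $x$ and $z$, as in
the theory of bispectral operators \cite{Wilson}.

\emph{Step 1: behaviour at infinity.} Let $\sigma\ge1/(k-1)$ be the least number
such that, in every $P_i$ and $Q_i$, the coefficient $l$ orders below the leading
one has degree at most $l\sigma$. Give $x$ weight $1$ and $\pa$ weight $\sigma$.
Denote the part of highest weight of an operator $X$ by $\bar X(x,\xi)$. By
\eqref{chain} all $\cS_i$ have the same leading part $\bar\cS=\bar P_i\bar Q_i$.

The operator $\cL=P_N\cdots P_1$ has weight $R\sigma$ and satisfies
$[\cL,\cS_0]=\cL$. The commutator has weight at most $(R+k-1)\sigma-1$. By Euler's
identity its part of that weight is
\begin{equation}
\bar\cL_\xi\bar\cS_x-\bar\cL_x\bar\cS_\xi
=\frac\sigma x\big(k\bar\cS\bar\cL_\xi-R\bar\cL\bar\cS_\xi\big).
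\label{pb}
\end{equation}
Suppose $\sigma>1/(k-1)$. Then \eqref{pb} vanishes, so $\bar\cL^k=\bar\cS^R$. Since
$\gcd(k,R)=1$, the polynomial $\bar\cS$ is a $k$-th power. It has no term
$\xi^{k-1}$, so $\bar\cS=\xi^k$. Then all $\bar P_i,\bar Q_i$ are powers of $\xi$,
which contradicts the minimality of $\sigma$.

Hence $\sigma=1/(k-1)$, and \eqref{pb} equals $\bar\cL\ne0$. This excludes
$\bar\cS=\xi^k$, for which $\bar\cL=\xi^R$ and \eqref{pb} vanishes. For $k\ge3$ the
only other possibility is
\begin{equation}
\bar\cS=\xi(\xi^{k-1}+\mu x),\qquad\mu\ne0 .
\label{lead}
\end{equation}
For $k=2$ we get $\xi^2-\mu^2x^2/4$, and conjugation by $e^{\mu x^2/4}$ brings it
to the form \eqref{lead}.

In both cases the coefficient of $\pa^0$ is now $O(x)$. We remove its linear term
in $\cS_0$ by conjugating with the exponential of a linear function. Conjugate all
the operators in this way, keep the names $P_i,Q_i$, and write $S_i$ for the
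conjugate of $\cS_i$. Then there is an operator
\[
H=\mu x\pa+q(\pa),\qquad q\in\C[z]\ \text{monic of degree }k,
\]
such that $S_0-H$ has order at most $k-2$ and its coefficients vanish at infinity.

\emph{Step 2: a decaying dressing operator.} Call a monic operator \emph{decaying}
if all its coefficients other than the leading one are rational and vanish at
infinity. Such operators form a group. We claim that $S_0K=KH$ has a unique
decaying solution $K_0=1+\sum u_j\pa^{-j}$.

The coefficient of $\pa^{k-1-j}$ in $[H,K]+(S_0-H)K=0$ expresses $ku_j'$ through
$u_1,\dots,u_{j-1}$. Suppose these are rational and vanish at infinity. Since
$[x\pa,u\pa^{-l}]=(xu'+lu)\pa^{-l}$, the function $u_j'$ is also rational and
vanishes at infinity. The recursion can be continued to a local solution, so by
Proposition \ref{poles}(b) any primitive of $u_j'$ is meromorphic on $\C$. Thus all
residues of $u_j'$ vanish. It therefore has a unique rational primitive vanishing
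at infinity, and the claim follows by induction.

\emph{Step 3: the signs.} The polynomial $\xi^{k-1}+\mu x$ is irreducible. By
\eqref{lead}, exactly one of $\bar P_i,\bar Q_i$ equals $\xi$. The corresponding
operator is $\pa-v_i$, and $v_i$ is bounded at infinity because
$\deg v_i<\sigma\le1$. Put $d_i=1$ if this operator is $P_i$, and $d_i=-1$ if it is
$Q_i$. Then $d_i\in\{\nu_i,\nu_i-k\}$. Define
\[
D_i=(\pa-v_i)^{d_i},\qquad K_i=D_iK_{i-1}\pa^{-d_i},\qquad
H_i=H+\mu(d_1+\dots+d_i).
\]
Since $\pa H=(H+\mu)\pa$, we have $S_iK_i=K_iH_i$.

We show by induction that $K_i$ is decaying. If $K_{i-1}$ is decaying, then the
coefficients of $S_{i-1}-H_{i-1}=[K_{i-1},H_{i-1}]K_{i-1}^{-1}$ vanish at infinity.
If $d_i=1$, then $S_{i-1}-a_i$ annihilates $e^{\int v_i}$. If $d_i=-1$, then its
adjoint annihilates $e^{-\int v_i}$. Either equation shows that $\mu xv_i$ is
bounded at infinity. So $D_i$ and $K_i$ are decaying.

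Comparing $S_N=S_0+1$ with $H_N=H+\mu r$ at infinity gives $\mu r=1$. The
uniqueness in Step 2 then gives $K_N=K_0$. We can now write $H=p(\pa)+q(0)$, which
defines times $t_1=x+\text{const}$, $t_2,\dots,t_{k-1}$ and $t_k=r/k$.

\emph{Step 4: rationality in the spectral variable.} Let $K=K_i$, and take $\tau$
from Proposition \ref{poles}(b). Since $\tau'/\tau$ is rational, $\tau$ has
finitely many zeros. Let $\theta(x)$ be the monic polynomial with the same zeros
and multiplicities, and let $m=\deg\theta$. The coefficients of $U=\theta K$ and
$V=K^{-1}\theta$ are entire and rational, so they are polynomials. Since $K$ is
decaying, $U$ and $V$ are monic polynomials of degree $m$ in $x$ over the field
$F=\C((\pa^{-1}))$. They satisfy $UV=\theta^2$.

Substitute $\pa\mapsto z$ and $x\mapsto-d/dz$. Then $U$ and $V$ become monic
differential operators of order $m$ over $F$. Their product $\theta(-d/dz)^2$ has
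constant coefficients, so it has $2m$ independent solutions of the form
$e^{\omega z}\times\text{polynomial}$.

Each of $U,V$ has at most $m$ independent solutions in
$\bigoplus_\omega e^{\omega z}F$. So $V$ has exactly $m$. As $V$ preserves each
summand, its kernel has a basis of the form $e^{\omega z}\times\text{polynomial}$.
The Wronskian formula now shows that $V$ has coefficients in $\C(z)$. By division,
so does $U$.

Thus $\psi=Ke^{xz}$ is $e^{xz}$ times a rational function of $x$ and $z$. It
satisfies
\[
S_i\psi=\big(\mu z\pa_z+q(z)+\text{const}\big)\psi .
\]
At a pole $z=z_0\ne0$ the right hand side would have a pole of higher order than
the left hand side. So the only pole in $z$ is $z=0$, and $K\pa^n$ is differential
for large $n$. The same argument applies to $(K^*)^{-1}=\theta^{-1}V^*$, which
intertwines $S_i^*$ and $H_i^*$. Hence $\pa^nK^{-1}$ is differential as well.

\emph{Step 5: the Maya cycle.} Put $W_i=K_i\pa^{d_1+\dots+d_i}$, so that
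$S_iW_i=W_iH$ and $W_i=D_iW_{i-1}$. For large $n$,
\[
(\pa^nW_i^{-1})(W_i\pa^n)=\pa^{2n}
\]
is a factorization into differential operators. So $\ker(W_i\pa^n)$ consists of
polynomials. This kernel is invariant under $H$, because
$S_iW_i\pa^n=W_i\pa^n(H-\mu n)$. By \eqref{eig}, $H$ is diagonal in the basis $h_l$
of $\C[x]$, with distinct eigenvalues. The kernel is therefore spanned by some of
the $h_l$, and $W_i=W_{\cM_i}$ for a Maya diagram $\cM_i$.

The relation $W_i=D_iW_{i-1}$ shows that consecutive kernels are nested and that
their dimensions differ by $d_i$. The relation $W_N=W_0\pa^r$ gives
$\cM_N=\cM_0+r$. So the $\cM_i$ form a Maya cycle with signs $d$.

By Theorem \ref{main} this cycle gives a solution of $\cP(k,\nu)$. At the times $t$
of Step 3 its operators are conjugate to the given ones by a function. Both
satisfy $\cS_i=\pa^k+O(\pa^{k-2})$, so they coincide. The values of the $T_j$
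coincide too, since \eqref{norm} determines them from the operators. This proves
Theorem \ref{rat}. \qed

\subsection{Existence and uniqueness for $k\ge3$}

For $k=2$ every choice of signs is a realization, and Theorem \ref{rat} recovers
the classification of \cite{GGM}. For $k\ge3$ the signs are determined by $\nu$.
This leads to a criterion in terms of the parameters alone.

\begin{corollary}\label{crit}
Let $k\ge3$ and $\gcd(k,R)=1$. If some $\nu_i\notin\{1,k-1\}$, then $\cP(k,\nu)$ has
no algebraic solution. Otherwise put $d_i=1$ for $\nu_i=1$ and $d_i=-1$ for
$\nu_i=k-1$, and extend $d$ periodically. An algebraic solution exists if and only
if the following two conditions hold.
\begin{enumerate}
\item After a common shift of the $a_j$, all $n_j=ra_j$ $(j\in\Z)$ are integers.
\item For every $l\in\Z$, the signs $d_j$ with $n_j=l$, listed by increasing $j$,
form a nonempty alternating sequence that begins and ends with the sign of $r$.
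\end{enumerate}
The algebraic solution is then unique.
\end{corollary}

\begin{proof}
Extend a Maya cycle by $\cM_{j+N}=\cM_j+r$. Let $r>0$. A given integer $l$ lies
outside $\cM_j$ for $j\ll0$ and inside it for $j\gg0$. It enters or leaves exactly
at the steps with $n_j=l$. This proves condition 2, and it shows that the $n_j$
determine the cycle:
\[
\cM_i=\Big\{l:\sum_{j\le i,\ n_j=l}d_j=1\Big\}.
\]
Conversely, this formula defines a Maya cycle when condition 2 holds. For $r<0$
exchange ``inside'' and ``outside''. A common integer shift of the $n_j$
translates the cycle and does not change the $v_i$. Now apply Theorem \ref{rat}.
\end{proof}

For the level $k\ge3$ system of type $A^{(1)}_{N-1}$ with $\gcd(k,N)=1$, the
criterion says that the numbers $N(a_i-a_1)$, $1\le i\le N$, are integers and are
distinct modulo $N$.

For the $2M$-boson hierarchy, arrange $a_1,\dots,a_M$ in weakly decreasing order as
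$a_j^-$, and $a_{M+1},\dots,a_{2M+1}$ likewise as $a_j^+$. At every level $k\ge3$,
an algebraic solution exists if and only if all differences of the $a_i$ are
integers and
\[
a_1^+>a_1^-\ge a_2^+>a_2^-\ge\dots>a_M^-\ge a_{M+1}^+ .
\]
Indeed, here $r=1$, and the indices $j$ with $n_j=l$ are $i+N(l-n_i)$ for
$1\le i\le N$. So a plus sign precedes a minus sign exactly when its parameter is
strictly larger.

In the example \eqref{ex} we have $a_2-a_1=-\kappa_3$ and $a_3-a_1=1-\kappa_2$. An
algebraic solution exists exactly when $\kappa_2,\kappa_3$ are integers with
$\kappa_3\ge0\ge\kappa_2$ or $\kappa_2>0>\kappa_3$. The simplest solutions of the
two kinds are $e=c=0$ and $c=-e=1/x$.

\section{Outlook}
\label{s:out}

The relation between the $2M$-boson hierarchy and the $A^{(1)}_{2M}$ equations is
the case $k=2$ of an equivalence that holds at every level. The equivalence comes
from exchanging $P_i$ with $Q_i^{-1}$ and changing the times by \eqref{times}. In
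the coprime case the realizations by first order factors account for all algebraic
solutions.

Two questions are not settled here. First, Theorem \ref{main} needs no coprimality
assumption, but the proofs in Sections \ref{s:poles} and \ref{s:rat} do. For
$\gcd(k,R)>1$ fixed singularities can occur, as in Painlev\'e V, and we do not
classify the algebraic solutions in that case. Second, we have constructed a group
of B\"acklund transformations at each level, but we have not determined all
birational symmetries of $\cP(k,\nu)$.

\end{document}
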